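\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Div}{div}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark*}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\CL}{\mathcal{C}}
\newcommand{\CB}{\mathcal{CBC}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{One-sided Lipschitz Parabolic Inclusions\\
and Set-valued Fixed Points\\ without Compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every nonexpansive set-valued self-map of a closed, bounded,
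convex subset of a Hilbert space has a fixed point if its images are nonempty
and closed. The images need be neither compact nor convex. The statement is
false in $\ell^p$ for every $p\in(1,\infty)$ other than $2$. From the Hilbert
space result we derive a Browder--Minty theorem for uniformly continuous,
relaxed one-sided Lipschitz operators. It yields solutions and periodic
solutions of parabolic inclusions whose principal part is itself multivalued
and may degenerate.
\end{abstract}

\noindent{\bf Key words.} Partial differential inclusion, one-sided Lipschitz
condition, nonexpansive set-valued mapping, fixed point.\\
{\bf AMS subject classification.} primary: 47H10, 35R70; secondary: 47H04,
47H05, 47H09, 34G25.

\section{Introduction}

The starting point of this paper is the evolution inclusion
\begin{equation}\label{PDI}
u'(t)\in G(t,u(t))\quad\text{for almost every }t\in(0,T)
\end{equation}
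in a Gelfand triple $V\subseteq H\subseteq V^*$. The operator
$G(t,\cdot):V\rightrightarrows V^*$ is coercive and relaxed one-sided Lipschitz
(ROSL) in the sense of Donchev \cite{Donchev}. Beyn, Emmrich and Rieger
\cite{BER} treated the semilinear case $G=-A+F$, where $A$ is linear and
strongly positive and $F$ takes values in $H$. They obtained solutions as
limits of Galerkin solutions, using a compact embedding of $V$ into $H$.

For single-valued $G$, the ROSL property is monotonicity up to a shift. The
theory of Minty, Browder and Lions \cite{Lions} then needs neither a linear
principal part nor compactness. It is natural to ask whether the same is true
for set-valued ROSL operators. Solvability theorems for such operators are
available when the one-sided Lipschitz constant is negative
\cite{BR,RW}, and the operator $A$ provides a similar margin in \cite{BER}.
Without a margin, the classical argument breaks down, because a weak limit of
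solutions need not be a solution (see Section~\ref{sec:example}). The resolvent
is still nonexpansive in the Hausdorff metric, but its images are in general
neither compact nor convex. One arrives at the following question.
\begin{itemize}
\item[(Q)] Let $C$ be a nonempty, closed, bounded, convex subset of a Hilbert
space, or of a uniformly convex Banach space. Let $\Phi:C\rightrightarrows C$
be nonexpansive with nonempty closed images. Must $\Phi$ have a fixed point?
\end{itemize}

This is a basic problem of metric fixed point theory. The answer is yes for
single-valued maps, by the theorems of Browder, G\"ohde and Kirk from 1965 (see
\cite{GK}). It is also yes for strict contractions, by Nadler's theorem
\cite{Nadler}. For nonexpansive set-valued maps, Markin \cite{Markin} settled
the case of compact convex images in Hilbert spaces. Lami Dozo \cite{LD}
treated compact images under Opial's condition, and Lim \cite{Lim} treated
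compact images in uniformly convex spaces. Later work widened the class of
spaces and kept the compactness of the images; see \cite{KM} and the accounts
in \cite{GK,Reich,Xu}. To our knowledge, (Q) has remained open, even for convex
images in a Hilbert space.

\medskip

We answer both parts of (Q). The answer is yes in Hilbert spaces
(Theorem~\ref{thm:hilbert}), and it is no in $\ell^p$ and $L^p$ for
$1<p<\infty$, $p\ne2$ (Theorem~\ref{thm:lp}). We then return to
\eqref{PDI} and extend the existence theorems of Browder--Minty and Lions to
uniformly continuous ROSL operators (Theorems~\ref{thm:minty} and
\ref{thm:parabolic}).

The positive result starts from Browder's regularization
$y\in\Phi(\eps z+(1-\eps)y)$, see \cite{Browder}. For single-valued maps, any
two regularized solutions can be compared, and this gives convergence as
$\eps\to0$. For set-valued maps, a new point can be chosen close to only one
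old point. We therefore move the anchor $z$ together with $\eps$, along an
iteration of Halpern's type \cite{Halpern}. This shows that the squared
distance from $z$ to the \emph{farthest} regularized solution is, in the limit,
a semiconvex function of $z$. Where that function is Fr\'echet differentiable,
the farthest solutions converge in norm. The last step follows the theory of
farthest points of a fixed set \cite{Asplund66,Edelstein}. The counterexample
is modelled on Besicovitch's escape strategy in the lion and man game
\cite{Littlewood}. A different link between that game and fixed points appears
in \cite{LNP}.

\section{Problem setting and main results}

\subsection{Preliminaries from set-valued analysis}

All spaces are real. For a Banach space $X$, let $\CL(X)$ be the family of its
nonempty closed subsets, and let $\CB(X)$ consist of those that are also
bounded and convex. We write
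\[
\dist_\h(M,\widetilde M)=\max\Big\{\sup_{x\in M}\dist(x,\widetilde M),\
\sup_{x\in\widetilde M}\dist(x,M)\Big\}
\]
for the Hausdorff distance. Continuity properties of set-valued maps always
refer to this distance.

\begin{definition}
Let $C\subseteq X$. A map $\Phi:C\to\CL(X)$ is called $q$-Lipschitz if
\[\dist_\h(\Phi(x),\Phi(\tilde x))\le q\|x-\tilde x\|\quad\forall\,x,\tilde x\in C,\]
and nonexpansive if this holds with $q=1$. Its fixed point set is
$\Fix\Phi=\{x\in C:x\in\Phi(x)\}$.
\end{definition}

We need Nadler's theorem \cite{Nadler} with its usual error bound.

\begin{lemma}\label{lem:nadler}
If $\Psi:X\to\CL(X)$ is $q$-Lipschitz with $q<1$, then $\Fix\Psi\ne\emptyset$ and
\[\dist(x,\Fix\Psi)\le(1-q)^{-1}\dist(x,\Psi(x))\quad\forall\,x\in X.\]
\end{lemma}

\begin{proof}
Fix $q'\in(q,1)$, $x_0=x$ and $x_1\in\Psi(x_0)$. Choose $x_{k+1}\in\Psi(x_k)$
with $\|x_{k+1}-x_k\|\le q'\|x_k-x_{k-1}\|$. The sequence converges to a fixed
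point within distance $\|x_1-x\|/(1-q')$ of $x$. Take the infimum over $x_1$
and $q'$.
\end{proof}

In the rest of this subsection and in the next, $X$ is a Hilbert space with
inner product $(\cdot,\cdot)$. The Hausdorff distance of two sets in $\CB(X)$
equals the supremum distance of their support functions on the unit sphere.
Every continuous sublinear function is the support function of a set in
$\CB(X)$.

\begin{definition}
A map $\G:X\to\CB(X)$ is called $0$-ROSL if for all $x,\tilde x\in X$ and
$g\in\G(x)$, some $\tilde g\in\G(\tilde x)$ satisfies
$(g-\tilde g,x-\tilde x)\le0$.
\end{definition}

Put $\sigma(x,p)=\max_{g\in\G(x)}(g,p)$. Then $\G$ is $0$-ROSL if and only if
\begin{equation}\label{eq:support}
\sigma(x+\alpha p,p)\le\sigma(x,p)\quad\forall\,x,p\in X,\ \alpha\ge0.
\end{equation}

\begin{definition}
Let $z\in X$, and let $M_n\subseteq X$ be nonempty and uniformly bounded. A
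sequence of points $y_n\in M_n$ is called $z$-extremal if
\[\sup_{y\in M_n}\|y-z\|-\|y_n-z\|\to0\quad\text{as}\quad n\to\infty.\]
\end{definition}

\subsection{Preliminaries from convex analysis}

The following classical result can be found in \cite{Asplund68} and
\cite[Chapter 2]{Phelps}.

\begin{theorem}\label{thm:asplund}
A continuous convex function on a Hilbert space is Fr\'echet differentiable
at all points of a dense $G_\delta$ set.
\end{theorem}

We also use three standard facts about a monotone operator
$L:X\rightrightarrows X$, see \cite[Chapter II]{Brezis}. It is maximal monotone
if and only if $I+L$ is onto. In this case $(I+tL)^{-1}:X\to X$ is
single-valued and nonexpansive for all $t>0$. Moreover, $x_k\to x$,
$y_k\rightharpoonup y$ and $y_k\in Lx_k$ then imply $y\in Lx$.

\subsection{Function spaces and problem data}\label{sec:data}

For inclusion \eqref{PDI} we make one assumption on the spaces.
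\begin{itemize}
\item[(S)] The separable Hilbert space $V$ is dense in the Hilbert space $H$,
and $\|v\|_H\le c_{VH}\|v\|_V$ for all $v\in V$.
\end{itemize}
The embedding need not be compact. Let $\Lambda:V\to V^*$ be the Riesz map and
$\langle\cdot,\cdot\rangle$ the duality pairing. Solutions are sought in
\[W=\{u\in L^2(0,T;V):u'\in L^2(0,T;V^*)\}\subseteq C([0,T];H).\]
The map $G:[0,T]\times V\to\CB(V^*)$ is subject to the following conditions,
in which all inequalities are required for almost every $t$ and all
$v,\tilde v\in V$.
\begin{itemize}
\item[(A1)] The map $G(\cdot,v)$ is measurable, and
$\sup_{g\in G(t,0)}\|g\|_{V^*}\le\alpha(t)$ with some $\alpha\in L^2(0,T)$.
\item[(A2)] The map $G(t,\cdot)$ is uniformly continuous, uniformly in $t$.
That is, for each $\eta>0$ there is a constant $K_\eta$ with
\[\dist_\h(G(t,v),G(t,\tilde v))_{V^*}\le\eta+K_\eta\|v-\tilde v\|_V.\]
\item[(A3)] There is $\ell\in L^\infty(0,T)$ such that each $g\in G(t,v)$ has
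a partner $\tilde g\in G(t,\tilde v)$ with
\[\langle g-\tilde g,v-\tilde v\rangle\le\ell(t)\|v-\tilde v\|_H^2.\]
\item[(A4)] There are $c_G>0$ and $\beta\in L^1(0,T)$ with
\[\langle g,v\rangle\le\ell(t)\|v\|_H^2-c_G\|v\|_V^2+\beta(t)
\quad\forall\,g\in G(t,v).\]
\end{itemize}
Condition (A3) gives no control of $\|v-\tilde v\|_V$. We equip $L^2(0,T;V)$
with the equivalent inner product
\begin{equation}\label{eq:weight}
\int_0^T\varrho(t)\,(u(t),v(t))_V\,dt,\qquad
\varrho(t)=\exp\Big(-2\int_0^t\ell(s)\,ds\Big).
\end{equation}

\subsection{Main results}

Throughout, $\eps_n=2^{-n}$. Our central result is the positive answer to (Q)
in Hilbert spaces.

\begin{theorem}\label{thm:hilbert}
Let $X$ be a Hilbert space.
\begin{itemize}
\item[(i)] If $C\in\CB(X)$ and $\Phi:C\to\CL(X)$ is nonexpansive with
$\Phi(x)\subseteq C$ for all $x\in C$, then $\Phi$ has a fixed point.
\item[(ii)] Let $\Phi:X\to\CL(X)$ be nonexpansive with bounded range. Then the
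sets
\begin{equation}\label{eq:Sn}
\mS_n(z)=\{y\in X:y\in\Phi(\eps_nz+(1-\eps_n)y)\}
\end{equation}
are nonempty. For all $z$ in a dense $G_\delta$ subset of $X$, every
$z$-extremal sequence $y_n\in\mS_n(z)$ converges in norm to a fixed point of
$\Phi$.
\end{itemize}
\end{theorem}

The next theorem shows that the compactness assumption in Lim's theorem cannot
be dropped.

\begin{theorem}\label{thm:lp}
Let $1<p<\infty$ and $p\ne2$. There is a nonexpansive map
$\Phi:\ell^p\to\CL(\ell^p)$ that has no fixed point, although all its images
lie in the closed ball of radius $2$.
\end{theorem}

Restricting $\Phi$ to this ball gives a negative answer to (Q) in $\ell^p$, and
hence in $L^p(0,1)$, which contains $\ell^p$ isometrically. Thus, for
$1<p<\infty$, statement (i) of Theorem~\ref{thm:hilbert} holds in these spaces
precisely when $p=2$.

Theorem~\ref{thm:hilbert} has the following consequence for ROSL operators.

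\begin{theorem}\label{thm:minty}
Let $X$ be a Hilbert space, let $L:X\rightrightarrows X$ be maximal monotone,
and let $\G:X\to\CB(X)$ be uniformly continuous and $0$-ROSL. Suppose that, for
some $R>0$,
\begin{equation}\label{eq:coercive}
(y-g,x)\ge0\quad\text{whenever}\quad\|x\|>R,\ y\in Lx,\ g\in\G(x).
\end{equation}
Then the inclusion $0\in Lx-\G(x)$ has a solution. The solution sets of
\begin{equation}\label{eq:tikhonov}
0\in Lx-\G(x)+\eps_n(x-z)
\end{equation}
are nonempty and bounded uniformly in $n$. For all $z$ in a dense $G_\delta$
subset of $X$, every $z$-extremal sequence in these sets converges in norm to a
solution of $0\in Lx-\G(x)$.
\end{theorem}

Our last result concerns the parabolic problem.

\begin{theorem}\label{thm:parabolic}
Assume (S) and (A1)--(A4).
\begin{itemize}
\item[(i)] For each $u_0\in H$, inclusion \eqref{PDI} has a solution $u\in W$
with $u(0)=u_0$.
\item[(ii)] If $\int_0^T\ell(t)\,dt\le0$, then \eqref{PDI} has a solution
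$u\in W$ with $u(0)=u(T)$.
\end{itemize}
In either case, impose the same side condition on the semilinear inclusions
\begin{equation}\label{eq:viscous}
u'+\eps_n\Lambda(u-z)\in G(t,u).
\end{equation}
For all $z$ in a dense $G_\delta$ subset of $L^2(0,T;V)$, every $z$-extremal
sequence of solutions of \eqref{eq:viscous} converges strongly in $L^2(0,T;V)$
to a solution as in (i) or (ii), respectively.
\end{theorem}

\section{Estimates for regularized fixed points}

In this section, $X$ is a Hilbert space and $\Phi:X\to\CL(X)$ is nonexpansive
with all images in the ball $\{\|y\|\le M\}$. The sets \eqref{eq:Sn} lie in the
same ball, and they are nonempty by Lemma~\ref{lem:nadler}. The following
proposition continues a regularized fixed point to the next level while the
anchor is changed.

\begin{proposition}\label{prop:continuation}
Let $r>0$ and $K=(M+3r)^2+1$. For all $n\in\N$, all $z,z'\in X$ with
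$\|z\|,\|z'\|\le r$ and all $y\in\mS_n(z)$, there exists $y'\in\mS_{n+1}(z')$
with
\begin{equation}\label{eq:key}
\big(y-(2z-z'),\,y'-y\big)\ge-K\eps_n.
\end{equation}
\end{proposition}

\begin{proof}
Write $\eps=\eps_n$, $c=2z-z'$ and $D=M+3r$, so that $K=D^2+1$. Fix an integer
$N\ge2$ and put
\[h=\frac{\eps}{2N},\qquad\lambda_k=1-\eps+kh\quad(0\le k\le N).\]

\noindent\emph{a) A chain of approximate solutions.}\\
Starting from $y_{-1}=y_0=y$, we construct points
\[x_k=\eps z-khc+\lambda_ky_{k-1},\qquad y_k\in\Phi(x_k)\qquad(0\le k\le N).\]
For $k=0$, the inclusion holds because $y\in\mS_n(z)$. Let $d_k=y_k-y_{k-1}$.
Given $y_k\in\Phi(x_k)$, nonexpansiveness allows us to choose
$y_{k+1}\in\Phi(x_{k+1})$ with
\begin{equation}\label{eq:choice}
\|d_{k+1}\|^2\le\|x_{k+1}-x_k\|^2+h^2.
\end{equation}
By the definition of $x_k$, we have
\begin{equation}\label{eq:increment}
x_{k+1}-x_k=\lambda_kd_k+h(y_k-c),\qquad\|y_k-c\|\le D.
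\end{equation}
Hence $\|d_{k+1}\|\le(1-\eps/2)\|d_k\|+h(D+1)$. Since $d_0=0$, induction gives
\begin{equation}\label{eq:small}
\|d_k\|\le\frac{2h(D+1)}{\eps}=\frac{D+1}{N}\qquad(0\le k\le N).
\end{equation}

\noindent\emph{b) The chain moves away from $c$.}\\
Put $a_k=\|y_k-c\|^2$. We insert \eqref{eq:increment} into \eqref{eq:choice}
and use the identity $2(d_k,y_k-c)=a_k-a_{k-1}+\|d_k\|^2$. For
$0\le k\le N-1$, this yields
\[
\|d_{k+1}\|^2\le\lambda_k\lambda_{k+1}\|d_k\|^2+h\lambda_k(a_k-a_{k-1})+Kh^2.
\]
Here $\lambda_k\lambda_{k+1}\le(1-\eps/2)^2\le1-\frac34\eps$. Summation by
parts and $a_{-1}=a_0$ give
\begin{align*}
\sum_{k=0}^{N-1}\lambda_k(a_k-a_{k-1})
&=\lambda_{N-1}a_{N-1}-\lambda_0a_0-h\sum_{k=0}^{N-2}a_k\\
&\le a_{N-1}-a_0+\eps D^2.
\end{align*}
We sum over $k$, use $d_0=0$ and divide by $h$ to obtain
\[
\frac32N\sum_{k=1}^{N-1}\|d_k\|^2\le a_{N-1}-a_0+\eps D^2+\frac{\eps}{2}K
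\le a_{N-1}-a_0+\frac32K\eps.
\]
By the Cauchy--Schwarz inequality, the left-hand side is at least
$\|y_{N-1}-y\|^2$. Therefore
\begin{equation}\label{eq:almost}
2(y-c,y_{N-1}-y)=a_{N-1}-a_0-\|y_{N-1}-y\|^2\ge-\frac32K\eps.
\end{equation}

\noindent\emph{c) Correction to an exact solution.}\\
The map $\Psi(v)=\Phi(\frac\eps2z'+(1-\frac\eps2)v)$ is
$(1-\frac\eps2)$-Lipschitz, and its fixed point set is $\mS_{n+1}(z')$. Since
$x_N=\frac\eps2z'+(1-\frac\eps2)y_{N-1}$, we have $y_N\in\Psi(y_{N-1})$. By
Lemma~\ref{lem:nadler} and \eqref{eq:small}, there is $y'\in\mS_{n+1}(z')$ with
\[\|y'-y_{N-1}\|\le\frac{3(D+1)}{\eps N}.\]
Choose $N$ so large that $D\|y'-y_{N-1}\|\le K\eps/4$. Then \eqref{eq:almost}
implies \eqref{eq:key}.
\end{proof}

\section{Existence of fixed points}

\subsection{Hilbert spaces}

\begin{proof}[Proof of Theorem \ref{thm:hilbert}]
Statement (i) follows from (ii), applied to $\Phi\circ P_C$, where $P_C$ is the
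nonexpansive projection onto $C$. Indeed, a fixed point of $\Phi\circ P_C$ lies
in $C$. To prove (ii), define
\[\rho_n(z)=\sup_{y\in\mS_n(z)}\|y-z\|^2\le(M+\|z\|)^2.\]

\noindent\emph{a) Convergence of $\rho_n$.}\\
Let $r,K,z,z',y,y'$ be as in Proposition~\ref{prop:continuation}, and put
$\zeta=z'-z$. Since $y-z'=y-(2z-z')-2\zeta$, inequality \eqref{eq:key} gives
\begin{align*}
\|y'-z'\|^2-\|y-z'\|^2&=2(y-z',y'-y)+\|y'-y\|^2\\
&\ge-2K\eps_n-4(\zeta,y'-y)+\|y'-y\|^2\\
&\ge-2K\eps_n-4\|\zeta\|^2.
\end{align*}
Thus
\begin{equation}\label{eq:step}
\rho_{n+1}(z')\ge\|y-z'\|^2-4\|\zeta\|^2-2K\eps_n\quad\forall\,y\in\mS_n(z).
\end{equation}
The choice $z'=z$ shows that $\rho_n(z)-4K\eps_n$ is nondecreasing in $n$.
Hence $\rho(z)=\lim_n\rho_n(z)$ exists for every $z\in X$, and
\begin{equation}\label{eq:uniform}
\rho(z')\ge\rho_{n+1}(z')-2K\eps_n\quad\text{for all }\|z'\|\le r.
\end{equation}

\noindent\emph{b) The function $\psi=\rho+3\|\cdot\|^2$ is convex.}\\
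Let $\|z\|\le r$, and let $y_n\in\mS_n(z)$ be $z$-extremal. Then
\[\eta_n:=\rho(z)-\|y_n-z\|^2+4K\eps_n\to0.\]
We combine \eqref{eq:step} with \eqref{eq:uniform} and expand the squares. For
every $\zeta$ with $\|z+\zeta\|\le r$, the result is
\begin{equation}\label{eq:subgradient}
\psi(z+\zeta)\ge\psi(z)+(8z-2y_n,\zeta)-\eta_n.
\end{equation}
Now let $z=sz_1+(1-s)z_2$ with $s\in[0,1]$ and $r\ge\|z_1\|,\|z_2\|$. Take the
corresponding convex combination of \eqref{eq:subgradient} for $\zeta=z_1-z$
and $\zeta=z_2-z$. The linear terms cancel, and letting $n\to\infty$ gives
$s\psi(z_1)+(1-s)\psi(z_2)\ge\psi(z)$. So $\psi$ is convex. It is bounded on
bounded sets, and hence continuous.

\medskip
\noindent\emph{c) Convergence of extremal sequences.}\\
By Theorem~\ref{thm:asplund}, the function $\psi$ is Fr\'echet differentiable
on a dense $G_\delta$ set. Let $z$ belong to this set, take $r=\|z\|+1$, and let
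$y_n\in\mS_n(z)$ be $z$-extremal. For $0<s\le1$ put
\[\mu(s)=\frac1s\sup_{\|\zeta\|=s}
\big|\psi(z+\zeta)-\psi(z)-(\nabla\psi(z),\zeta)\big|.\]
Then $\mu(s)\to0$ as $s\to0$. Taking the supremum over $\|\zeta\|=s$ in
\eqref{eq:subgradient}, we find
\[\|8z-2y_n-\nabla\psi(z)\|\le\mu(s)+\eta_n/s.\]
Let first $n\to\infty$ and then $s\to0$. It follows that $y_n$ converges in
norm to $y^*=4z-\frac12\nabla\psi(z)$. The points
$x_n=\eps_nz+(1-\eps_n)y_n$ converge to $y^*$ as well, and $y_n\in\Phi(x_n)$.
Therefore
\[\dist(y^*,\Phi(y^*))\le\|y^*-y_n\|+\|x_n-y^*\|\to0.\]
As $\Phi(y^*)$ is closed, $y^*$ is a fixed point.
\end{proof}

\begin{remark*}
Some anchors must be excluded in (ii). If $\Phi$ is constant and equal to the
unit sphere, then every sequence of unit vectors is $0$-extremal.
\end{remark*}

\subsection{The spaces $\ell^p$}

Think of $x$ as a pursuer and of $y\in\Phi(x)$ as an evader of equal speed. We
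build a bounded tree on which the evader can run forever. At each vertex there
are three possible steps, and at least one of them is safe. For $p\ne2$, the
three steps can be given a common drift. This drift carries the evader out of
every compact set.

\begin{proof}[Proof of Theorem \ref{thm:lp}]
Let $j(t)=|t|^{p-1}\operatorname{sign}t$. Put $a=2^{1/(p-1)}$, which differs
from $2$, and $\kappa=3/(a-2)$. Define $g:\Z_3\to\R$ by $g(0)=a\kappa$ and
$g(1)=g(2)=-\kappa$. Then
\begin{equation}\label{eq:g}
\frac13\sum_{i\in\Z_3}g(i)=1,\qquad\sum_{i\in\Z_3}j(g(i))=0.
\end{equation}

\noindent\emph{a) The tree.}\\
Let $N_1<N_2<\dots$ be positive integers, to be fixed below. We realize
$\ell^p$ over the disjoint union of the finite sets $B_n=\Z_3^{N_n}$, and put
$f_n=|B_n|^{-1/p}\mathbf 1_{B_n}$. For $1\le k\le N_n$ and $i\in\Z_3$, define
the vector $v_{n,k,i}$, supported in $B_n\cup B_{n+1}$, by
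\[v_{n,k,i}(\omega)=\frac1{N_n}\,g(\omega_k-i)\,\big(f_{n+1}(\omega)-f_n(\omega)\big).\]
By \eqref{eq:g} and the multiplicativity of $j$,
\begin{equation}\label{eq:balance}
\sum_{i\in\Z_3}j(v_{n,k,i}(\omega))=0\quad\forall\,\omega.
\end{equation}
The norm of $v_{n,k,i}$ does not depend on $k$ or $i$. By \eqref{eq:g} and
Jensen's inequality, it is at least $1/N_n$.

Fix any $i_1,\dots,i_{N_n}\in\Z_3$. Under the uniform distribution on $B_n$, or
on $B_{n+1}$, the variables $g(\omega_k-i_k)-1$ are independent, bounded and
centered. The Marcinkiewicz--Zygmund inequality bounds the $L^p$ norm of a sum
of $l$ such variables by a constant times $\sqrt l$. Hence there is $C_p$,
depending only on $p$, such that
\begin{equation}\label{eq:drift}
\Big\|\sum_{k=1}^lv_{n,k,i_k}-\frac l{N_n}(f_{n+1}-f_n)\Big\|\le C_pN_n^{-1/2}
\quad(0\le l\le N_n).
\end{equation}
We choose $N_n$ so large that $C_pN_n^{-1/2}\le2^{-n-2}$.

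Enumerate the pairs $(n,k)$ lexicographically by $m=1,2,\dots$, and call $n$
the stage of $m$. Write $v_{m,i}$ for the steps and $s_m$ for their common
norm. Each stage contributes at least $1$ to $\sum_ms_m$, so
\begin{equation}\label{eq:length}
\sum_ms_m=\infty.
\end{equation}
Define finite sets of vertices by
\[\Gamma_0=\{f_1\},\qquad\Gamma_m=\{b+v_{m,i}:b\in\Gamma_{m-1},\ i\in\Z_3\}.\]
An edge of level $m$ is a segment $[b,b+v_{m,i}]$ with $b\in\Gamma_{m-1}$. Its
head is $b+v_{m,i}$.

By \eqref{eq:drift} and convexity, every point $y$ on an edge of stage $n$ lies
within distance $\sum_{l\ge1}2^{-l-2}=\frac14$ of the segment $[f_n,f_{n+1}]$.
The points of that segment are supported in $B_n\cup B_{n+1}$, and their norms
lie in $[\frac12,1]$. Consequently,
\begin{equation}\label{eq:escape}
\|y\|\le\frac54,\qquad\|y\,\mathbf 1_{B_n\cup B_{n+1}}\|\ge\frac14.
\end{equation}

\noindent\emph{b) One of the three steps is safe.}\\
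We claim that there are numbers $\delta_m\in(0,1]$ with $\delta_0=1$ and
\begin{equation}\label{eq:safe}
\|e\|\ge\delta_{m-1}\quad\Longrightarrow\quad
\max_{i\in\Z_3}\|v_{m,i}+e\|\ge s_m+\delta_m.
\end{equation}
Given $e$, identity \eqref{eq:balance} shows that one of the steps $v=v_{m,i}$
satisfies $\sum_\omega j(v(\omega))e(\omega)\ge0$. H\"older's inequality then
gives
\[s_m^{p-1}\|v+e/2\|\ge\sum_\omega j(v(\omega))\big(v(\omega)+e(\omega)/2\big)\ge s_m^p,\]
so $\|v+e/2\|\ge s_m$. Suppose that $\|e\|\ge\delta_{m-1}$ and
$\|v+e\|\le s_m+\delta$ for some $\delta\in(0,1]$. Uniform convexity of
$\ell^p$, applied to $v$ and $v+e$, yields
\[s_m\le\|v+e/2\|\le(1-\gamma)(s_m+\delta),\]
where $\gamma>0$ depends only on $p$ and $\delta_{m-1}/(s_m+1)$. This is
impossible for sufficiently small $\delta$, which proves the claim by
induction.

\medskip
\noindent\emph{c) The map.}\\
Let $\Phi(x)$ be the set of all $y$ that lie on an edge of some level $m$ whose
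head $b$ satisfies
\begin{equation}\label{eq:Phi}
\|x-b\|\ge\|y-b\|+\delta_m.
\end{equation}
Then $\|x-y\|\ge\delta_m>0$, so $\Phi$ has no fixed point. By \eqref{eq:escape},
its images lie in the ball of radius $2$. The second inequality in
\eqref{eq:escape} shows that a norm convergent sequence meets edges of only
finitely many stages. Each stage has finitely many edges, so $\Phi(x)$ is
closed.

\medskip
\noindent\emph{d) The map is nonexpansive.}\\
Let $y\in\Phi(x)$, with $m$ and $b$ as in \eqref{eq:Phi}, and let
$x'\in\ell^p$. We find $y'\in\Phi(x')$ with $\|y'-y\|\le\|x'-x\|$.

If $\|x'-x\|\le\|y-b\|$, move $y$ towards $b$ by the distance $\|x'-x\|$. The
new point $y'$ satisfies \eqref{eq:Phi} with $x'$ in place of $x$.

Otherwise, let $x_1\in[x,x']$ be the point at distance $\|y-b\|$ from $x$. Then
$\|b-x_1\|\ge\delta_m$. By \eqref{eq:safe}, there is $i\in\Z_3$ with
\[\|b+v_{m+1,i}-x_1\|\ge s_{m+1}+\delta_{m+1}.\]
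Thus $b\in\Phi(x_1)$, by means of the edge $[b,b+v_{m+1,i}]$ of level $m+1$. We
repeat the argument with $(x_1,b)$ in place of $(x,y)$. Because of
\eqref{eq:length}, the process ends after finitely many steps. It produces a
point $y'\in\Phi(x')$ that is joined to $y$ by a polygon of length $\|x'-x\|$.

Finally, \eqref{eq:safe} with $m=1$ and $e=f_1$ shows that $f_1\in\Phi(0)$. By
what we have just proved, all images of $\Phi$ are nonempty and $\Phi$ is
nonexpansive.
\end{proof}

\section{Existence of solutions}

\subsection{The resolvent}

Let $X$, $L$ and $\G$ be as in Theorem~\ref{thm:minty}. Coercivity is not
needed in this subsection. Define
\[J(w)=\{x\in X:w\in x+Lx-\G(x)\}.\]
The next result bounds the distance to $J(w)$ by the residual. Its first step
is a set-valued form of Zarantonello's contraction argument. For related
estimates, see \cite{BR,RW}.

\begin{proposition}\label{prop:resolvent}
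For every $w\in X$, the set $J(w)$ is nonempty and closed, and
\begin{equation}\label{eq:residual}
\dist(x,J(w))\le\dist\big(w,x+Lx-\G(x)\big)\quad\text{whenever }Lx\ne\emptyset.
\end{equation}
In particular, $J:X\to\CL(X)$ is nonexpansive.
\end{proposition}

\begin{proof}
Denote the right-hand side of \eqref{eq:residual} by $r(x)$.

\medskip
\noindent\emph{a) The Lipschitz case.}\\
Suppose that $\G$ is $K$-Lipschitz. Let $t\in(0,1)$ be so small that
\[tK\le1-t,\qquad q_t:=\big((1-t)^2+t^2K^2\big)^{1/2}<1.\]
We claim that $E(x)=(1-t)x+t\G(x)+tw$ is $q_t$-Lipschitz. Fix a unit vector $p$
and write $x-\tilde x=\alpha p+b$ with $b\perp p$. The support functions of
$E(x)$ and $E(\tilde x)$ at $p$ differ by
\[\theta=(1-t)\alpha+t\big(\sigma(x,p)-\sigma(\tilde x,p)\big).\]
If $\alpha\ge0$, then \eqref{eq:support} gives
$\sigma(x,p)\le\sigma(\tilde x+b,p)$, and so $\theta\le(1-t)\alpha+tK\|b\|$. If
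$\alpha<0$, then
\[\theta\le-(1-t)|\alpha|+tK(|\alpha|+\|b\|)\le tK\|b\|.\]
In both cases $\theta\le q_t\|x-\tilde x\|$. The claim follows by exchanging
$x$ and $\tilde x$.

Hence $\Psi=E\circ(I+tL)^{-1}$ is $q_t$-Lipschitz. If $\xi\in\Fix\Psi$, then
$(I+tL)^{-1}\xi\in J(w)$. For $y\in Lx$ and $g\in\G(x)$, the point $\xi=x+ty$
satisfies
\[(I+tL)^{-1}\xi=x,\qquad\dist(\xi,\Psi(\xi))\le t\|x+y-g-w\|.\]
Lemma~\ref{lem:nadler} now shows that $J(w)\ne\emptyset$ and
$\dist(x,J(w))\le t(1-q_t)^{-1}r(x)$. Since $t/(1-q_t)\to1$ as $t\to0$, we
obtain \eqref{eq:residual}.

\medskip
\noindent\emph{b) A closure property.}\\
For general $\G$, suppose that $x_k\to x$ and $r(x_k)\to0$. Choose $y_k\in Lx_k$
and $g_k\in\G(x_k)$ with $x_k+y_k-g_k\to w$. Since $\dist(g_k,\G(x))\to0$ and
$\G(x)$ is weakly compact, a subsequence of $(g_k)$ converges weakly to some
$g\in\G(x)$. Along this subsequence $y_k\rightharpoonup w-x+g$, so
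$w-x+g\in Lx$. Thus $x\in J(w)$. In particular, $J(w)$ is closed.

\medskip
\noindent\emph{c) The uniformly continuous case.}\\
Let $\omega$ be the modulus of continuity of $\G$. For $\delta>0$ put
\[
m(x,s,p)=\sup_{\|v\|\le s}\sigma(x+v,p),\qquad
\sigma_\delta(x,p)=\frac1\delta\int_0^\delta m(x,s,p)\,ds.
\]
The function $\sigma_\delta(x,\cdot)$ is sublinear, and
$0\le\sigma_\delta(x,p)-\sigma(x,p)\le\omega(\delta)\|p\|$. It is therefore the
support function of a set $\G_\delta(x)\in\CB(X)$ with
\begin{equation}\label{eq:sandwich}
\G(x)\subseteq\G_\delta(x),\qquad\dist_\h(\G_\delta(x),\G(x))\le\omega(\delta).
\end{equation}
Property \eqref{eq:support} carries over to $\sigma_\delta$. For $\|p\|=1$ and
$d=\|x-\tilde x\|$, we have $m(\tilde x,s,p)\le m(x,s+d,p)$, and so
\[
\sigma_\delta(\tilde x,p)-\sigma_\delta(x,p)
\le\frac1\delta\int_0^d\big(m(x,s+\delta,p)-m(x,s,p)\big)\,ds
\le\frac{\omega(\delta)}{\delta}\,d.
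\]
Hence step a) applies to $\G_\delta$.

Given $\eta>0$, choose $\delta_k>0$ with $\omega(\delta_k)\le2^{-k}\eta$ for
$k\ge1$, and put $x_0=x$. Step a) and \eqref{eq:sandwich} successively provide
points $x_k$ with $w\in x_k+Lx_k-\G_{\delta_k}(x_k)$ and
\[\|x_k-x_{k-1}\|\le r(x_{k-1})+2^{-k}\eta,\qquad r(x_k)\le2^{-k}\eta.\]
They converge to a point within distance $r(x)+2\eta$ of $x$. By step b), this
point belongs to $J(w)$. As $\eta$ is arbitrary, \eqref{eq:residual} follows.

If $x\in J(\tilde w)$, then $r(x)\le\|w-\tilde w\|$. So $J$ is nonexpansive.
\end{proof}

\subsection{The stationary inclusion}

\begin{proof}[Proof of Theorem \ref{thm:minty}]
Let $r\ge R$ be an integer, and let $P_r$ be the projection onto the closed
ball of radius $r$. If $\|w\|\le r$ and $x\in J(w)$, then $\|x\|\le r$. Indeed,
otherwise \eqref{eq:coercive} would give $\|x\|^2\le(w,x)\le r\|x\|$. By
Proposition~\ref{prop:resolvent}, Theorem~\ref{thm:hilbert}(ii) therefore
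applies to $\Phi_r=J\circ P_r$. Let $Z_r$ be the dense $G_\delta$ set it
provides. A fixed point $x$ of $\Phi_r$ satisfies $x\in J(x)$, which means that
$0\in Lx-\G(x)$.

Let $\|z\|\le r$. A solution of \eqref{eq:tikhonov} with $\|x\|>r$ would
satisfy $(x-z,x)\le0$ by \eqref{eq:coercive}, which is impossible. Moreover,
\eqref{eq:tikhonov} is equivalent to $x\in J(\eps_nz+(1-\eps_n)x)$. The
solution set of \eqref{eq:tikhonov} is thus the set $\mS_n(z)$ of the map
$\Phi_r$. The remaining assertions hold with the dense $G_\delta$ set
$\bigcap_rZ_r$.
\end{proof}

\subsection{The parabolic inclusion}

\begin{proof}[Proof of Theorem \ref{thm:parabolic}]
We apply Theorem~\ref{thm:minty} in $X=L^2(0,T;V)$ with the inner product
\eqref{eq:weight}.

\medskip
\noindent\emph{a) The operator $L$.}\\
Put $Lu=\Lambda^{-1}(u'-\ell u)$. Its domain consists of all $u\in W$ with
$u(0)=u_0$ in case (i), and with $u(0)=u(T)$ in case (ii). Every $u\in W$
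satisfies
\begin{equation}\label{eq:parts}
\int_0^T\varrho\,\langle u'-\ell u,u\rangle\,dt
=\frac12\varrho(T)\|u(T)\|_H^2-\frac12\|u(0)\|_H^2.
\end{equation}
In case (ii) we have $\varrho(T)\ge1$. Applying \eqref{eq:parts} to differences
shows that $L$ is monotone in both cases. It also gives $(Lu,u)_X\ge-c_0$,
with $c_0=\frac12\|u_0\|_H^2$ in case (i) and $c_0=0$ in case (ii).

The equation $u+Lu=w$ is the linear parabolic equation
\begin{equation}\label{eq:linear}
u'+\Lambda u-\ell u=\Lambda w.
\end{equation}
It has a unique solution in $W$ for each initial value in $H$. The map
$u(0)\mapsto u(T)$ has Lipschitz constant at most
$\exp(\int_0^T\ell\,dt-Tc_{VH}^{-2})$. In case (ii) it is a contraction, so
there is a periodic solution. Hence $I+L$ is onto, and $L$ is maximal monotone.

\medskip
\noindent\emph{b) The operator $\G$.}\\
Define
\[
\G(u)=\big\{\Lambda^{-1}(g-\ell u):g\in L^2(0,T;V^*),\
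g(t)\in G(t,u(t))\ \text{a.e.}\big\}.
\]
By (A1) and (A2), the map $t\mapsto G(t,u(t))$ is measurable and bounded by
$\alpha(t)+1+K_1\|u(t)\|_V$. The measurable selection theorems in
\cite[Chapter 8]{AF} show that $\G(u)\in\CB(X)$, with support function
\[
\sigma(u,p)=\int_0^T\varrho(t)\Big(\max_{g\in G(t,u(t))}\langle g,p(t)\rangle
-\ell(t)\,(u(t),p(t))_H\Big)dt.
\]
Condition (A3), applied under the integral, gives \eqref{eq:support}. By (A2),
we have for every $\eta>0$
\[
\dist_\h(\G(u),\G(\tilde u))\le\eta\|\varrho\|_{L^1}^{1/2}
+\big(K_\eta+c_{VH}^2\|\ell\|_{L^\infty}\big)\|u-\tilde u\|_X.
\]
Thus $\G$ is $0$-ROSL and uniformly continuous.

\medskip
\noindent\emph{c) Conclusion.}\\
For $u$ in the domain of $L$ and $\gamma\in\G(u)$, condition (A4) yields
\[(Lu-\gamma,u)_X\ge c_G\|u\|_X^2-c_0-\int_0^T\varrho\beta\,dt.\]
So \eqref{eq:coercive} holds for large $R$. The inclusion $0\in Lu-\G(u)$ is
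\eqref{PDI} with the required side condition, and \eqref{eq:tikhonov} is
\eqref{eq:viscous}. Theorem~\ref{thm:minty} gives all assertions.
\end{proof}

\subsection{An extension}\label{sec:extension}

Condition (A2) forces linear growth of $G$. Monotone terms of faster growth can
be placed in the operator $L$, which Theorem~\ref{thm:minty} allows to be
nonlinear. Let $\Omega\subset\R^d$ be a bounded domain, let $V=H_0^1(\Omega)$
and $H=L^2(\Omega)$, and put $Q=(0,T)\times\Omega$. Under (A1)--(A4), the
problem
\begin{equation}\label{eq:cubic}
u'+u^3\in G(t,u),\qquad u(0)=u_0\in H,
\end{equation}
has a solution in every dimension $d$.

To see this, let $Lu=\Lambda^{-1}(u'-\ell u+u^3)$ on the set of all
$u\in L^2(0,T;V)\cap L^4(Q)$ with $u'+u^3\in L^2(0,T;V^*)$ and $u(0)=u_0$.
Formula \eqref{eq:parts} remains valid for such functions and their
differences. So $L$ is monotone and $(Lu,u)_X\ge-c_0$. Equation
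\eqref{eq:linear} with the additional term $u^3$ is solvable in this class, by
the theory of monotone parabolic equations \cite[Chapitre 2, \S1]{Lions}. Hence
$L$ is maximal monotone. Steps b) and c) of the preceding proof are unchanged.

\section{Examples}\label{sec:example}

We first show why Theorem~\ref{thm:parabolic} cannot be proved by passing to
the limit in an arbitrary sequence of Galerkin solutions. Let $V$ be
infinite-dimensional and compactly embedded in $H$, with an orthonormal basis
$(e_n)_{n\ge1}$. Define
\begin{align*}
\Theta(v)&=\max\{1-\|v\|_V,0\}\,e_1+\{w\in V:(w,e_1)_V=0,\ \|w\|_V\le1\},\\
G(v)&=\Lambda(\Theta(v)-v).
\end{align*}
The map $\Theta$ is nonexpansive and has bounded range, so (A1)--(A4) hold with
$\ell=0$. For $N\ge2$, the constant function $u_N=e_N$ is a periodic solution
of \eqref{PDI}. It also solves the Galerkin inclusion in
$\operatorname{span}\{e_1,\dots,e_N\}$. These functions converge to zero in
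$C([0,T];H)$ and weakly in $L^2(0,T;V)$. Yet $0\notin G(0)$, so the limit is not
a solution. Neither compactness nor Minty's argument identifies such limits,
and the upper Kuratowski convergence established in \cite{BER} has no
counterpart in this generality. Theorem~\ref{thm:parabolic} instead singles out
approximations that converge strongly.

\medskip

Next consider diffusion with an uncertain flux law, in the spaces of
Section~\ref{sec:extension}. Let $\mathcal A:\R^d\to\CB(\R^d)$ be uniformly
continuous, let $-\mathcal A$ be $0$-ROSL, and suppose that there are $c,C>0$
with
\[q\cdot\xi\ge c|\xi|^2-C\quad\forall\,\xi\in\R^d,\ q\in\mathcal A(\xi).\]
For instance, one may take $\mathcal A(\xi)=\xi-\Theta(\xi)$, where
$\Theta:\R^d\to\CB(\R^d)$ is any nonexpansive map with bounded range. No strict
monotonicity is required, so the diffusion may degenerate. For $r\ge0$ put
\begin{align*}
G(v)=\{\Div q+v+\phi:\ &q\in L^2(\Omega;\R^d),\ \phi\in L^2(\Omega),\\
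&q\in\mathcal A(\nabla v)\text{ and }|\phi|\le r\text{ a.e.}\}.
\end{align*}
This set is a continuous affine image of a weakly compact convex set, and so it
belongs to $\CB(V^*)$. Its support function at $p\in V$ is
\[
\int_\Omega\Big(\max_{q\in\mathcal A(\nabla v)}(-q\cdot\nabla p)+vp+r|p|\Big)dx.
\]
Integrating the pointwise assumptions gives (A1)--(A4) with $\ell=2$. By
Section~\ref{sec:extension}, the Allen--Cahn inclusion
\[u_t-\Div\mathcal A(\nabla u)\ni u-u^3+\phi,\qquad|\phi|\le r,\]
with homogeneous Dirichlet conditions has a solution for every initial value in
$L^2(\Omega)$ and in every dimension.

Two questions are left open. The images in Theorem~\ref{thm:lp} are not convex,
and we do not know the answer to (Q) in $\ell^p$, $p\ne2$, for closed convex
images. We also do not know whether uniform continuity in
Theorem~\ref{thm:minty} can be weakened to upper semicontinuity.

\end{document}
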